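\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CS}{\mathcal{CS}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Representation Theorem\\ for Modular Semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modular semilattices include both modular lattices and median semilattices.
Hirai and Nakashima showed that they are exactly the families of consistent
subspaces of PPIPs (projective posets with inconsistent pairs). Their proof is a
reduction to the corresponding theorem of Herrmann, Pickering, and Roddy for
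modular lattices. We give a short direct proof that assumes no representation
theorem. In one direction, all five alternatives of the Triangle axiom are
obtained from a single exchange property. In the other, this axiom is read as the
associative law for a product of ideals, whose idempotents are the subspaces.
\end{abstract}

\section{Introduction}

By Birkhoff's theorem, a finite distributive lattice can be rebuilt from the poset
of its $\vee$-irreducible elements by taking all ideals. For wider classes of
lattices and semilattices the order alone is not enough, and further relations
among the irreducible elements have to be recorded. Three results of this kind
concern us.

\emph{Median semilattices} require a binary relation, inconsistency, which records
the pairs without a join. Their representation by consistent ideals is due to
Barth\'elemy and Constantin~\cite{BC93}.

\emph{Modular lattices} require lines. Representations by points and lines were
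given by Faigle and Herrmann~\cite{FH81} and by Benson and Conway~\cite{BC85}.
Herrmann, Pickering, and Roddy~\cite{HPR94} used a ternary relation, collinearity,
and characterized the resulting structures by the Regularity and Triangle axioms.

\emph{Modular semilattices}~\cite{BVV93} require both relations. Hirai and
Nakashima~\cite{HN17} found the appropriate structure, the PPIP, and proved the
representation theorem. Their proof, the only one we know, restricts each question
to a principal ideal. There it invokes both directions of the theorem
of~\cite{HPR94}, as well as a formula from that paper for the join of two
subspaces. In particular, both the derivation of the Triangle axiom and its use are
left to~\cite{HPR94}.

Our aim is to prove the theorem of Hirai and Nakashima from the definitions. The
complete argument is about as long as their reduction alone. The paper is arranged
as follows.

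\paragraph{Section 2:}
We state the theorem (Theorem~\ref{thm:main}) and prove it. Three observations
keep the proof short.
\begin{itemize}
\item In the Triangle axiom, $q$ can replace any one of $a,b,p$ in the join
$a\vee b\vee p$. This gives one exchange property that settles every case. The
many nondegeneracy conditions of the axiom reduce to the fact that none of four
lines spans the whole configuration.
\item The Regularity and Triangle axioms make the ideals of a consistent subspace
a commutative semigroup. The join formula then says that a product of idempotents
is idempotent.
\item The elements consistent with a given set form a subspace. This replaces the
inductive construction of consistent subspaces in~\cite{HN17}.
\end{itemize}

Several ingredients are known. Lemma~\ref{lem:irr} is a standard consequence of
the modular law; compare \cite[Section~7]{SW13}. The statements of
Lemma~\ref{lem:line} and formula~\eqref{eq:join} are, for lattices, Lemmas~2.2
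and~3.1 of~\cite{HPR94}, as quoted in \cite{SW13} and~\cite{HN17}. We prove both,
the former by the usual choice of a minimal join cover. Reading the triangle axiom
of an ordinary projective space as an associative law goes back to
Prenowitz~\cite{P43}. The deduction of modularity from the join formula is
Dedekind's classical argument, and the third observation is familiar from polar
spaces~\cite{U11}. Proposition~\ref{prop:back} follows~\cite{HN17} in outline. We
have not compared our argument line by line with that of~\cite{HPR94}, and claim no
priority for individual steps in the lattice case.

\paragraph{Section 3:}
We recover the theorems for modular lattices and median semilattices of finite
rank, and characterize finite PPIPs by the associative law.

\paragraph{Notation}
An \emph{ideal} of a poset is a downward closed subset, and
$I_p:=\{q\mid q\le p\}$ is the \emph{principal ideal} of $p$. A poset has
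\emph{finite rank} if the lengths of its chains are bounded. By a semilattice we
mean a $\wedge$-semilattice with a minimum. An element is
\emph{$\vee$-irreducible} if it is neither the minimum nor the join of two smaller
elements. In a semilattice of finite rank, every subset with an upper bound has a
join, and every element is the join of finitely many $\vee$-irreducible elements.

\section{Birkhoff-type representation}

Section~\ref{sec:def} contains the definitions and the theorem. Its two parts are
proved in Sections~\ref{sec:one} and~\ref{sec:two}.

\subsection{Modular semilattice and PPIP}\label{sec:def}

A semilattice is \emph{modular} if it has the following two properties:
\begin{description}
\item[(M1)] all principal ideals are modular lattices;
\item[(M2)] three elements have a join whenever each two of them do.
\end{description}
Property (M2) extends to any finite number of elements: replace two of them by
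their join and use induction.

Let $P$ be a poset. An \emph{inconsistency relation} $\smile$ and a
\emph{collinearity relation} $C$ are symmetric relations on $P$, binary and
ternary respectively, such that:
\begin{description}
\item[(IC1)] if $p\smile q$, then $\{p,q\}$ has no upper bound;
\item[(IC2)] $p\smile q$ implies $p'\smile q'$ for all $p'\ge p$ and $q'\ge q$;
\item[(CT1)] the members of a collinear triple are pairwise incomparable;
\item[(CT2)] an element above two members of a collinear triple is above the third.
\end{description}
A subset is \emph{consistent} if it contains no $p,q$ with $p\smile q$. A
\emph{subspace} is an ideal that contains the third member of a collinear triple
whenever it contains two. We write $\CS(P)$ for the family of consistent
subspaces, ordered by inclusion.

\begin{defn}[\cite{HN17}]
A \emph{PPIP} is a poset with an inconsistency relation and a collinearity
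relation subject to three axioms.
\begin{description}
\item[(Regularity)] If $C(p,q,r)$ holds and $r'\le r$ is below neither $p$ nor
$q$, then $C(p',q',r')$ holds for some $p'\le p$ and $q'\le q$.
\item[(weak Triangle)] If $\{a,b,c,p,q\}$ is consistent, with $C(a,c,p)$ and
$C(b,c,q)$, then at least one of the following is true:
\begin{description}
\item[(T1)] $C(a,b,x)$ and $C(p,q,x)$ for some $x$ such that $a,b,c,p,q,x$ are
pairwise incomparable and the only collinear triples among them are
$\{a,c,p\}$, $\{b,c,q\}$, $\{a,b,x\}$, $\{p,q,x\}$;
\item[(T2)] $C(a',b,q)$ for some $a'\le a$;
\item[(T3)] $C(b,p,q)$;
\item[(T4)] $C(a',p',q)$ for some $a'\le a$ and $p'\le p$;
\item[(T5)] $q\le a$ or $q\le p$.
\end{description}
\item[(Consistent-Collinearity)] \textbf{(CC1)} Collinear triples are consistent.
\textbf{(CC2)} An element consistent with two members of a collinear triple is
consistent with the third.
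\end{description}
\end{defn}

For a modular semilattice $L$, let $\PP(L)$ be the poset of its $\vee$-irreducible
elements, with the following relations. We put $p\smile q$ if $p\vee q$ does not
exist. We put $C(p,q,r)$ if $p,q,r$ are pairwise incomparable and the joins
$p\vee q$, $q\vee r$, $r\vee p$ exist and coincide.

\begin{thm}[Hirai and Nakashima~\cite{HN17}]\label{thm:main}\leavevmode
\begin{itemize}
\item[\rm(1)] If $L$ is a modular semilattice of finite rank, then $\PP(L)$ is a
PPIP, and
\[
\phi(l):=\{p\in\PP(L)\mid p\le l\}
\]
defines an isomorphism $L\to\CS(\PP(L))$. Its inverse is $X\mapsto\bigvee X$,
where $\bigvee\emptyset=\min L$.
\item[\rm(2)] If $P$ is a PPIP of finite rank, then $\CS(P)$ is a modular
semilattice, and $p\mapsto I_p$ is an isomorphism $P\to\PP(\CS(P))$ with respect
to $\le$, $\smile$, and $C$.
\end{itemize}
\end{thm}

\begin{ex}
An infinite antichain $P$ with empty relations $\smile$ and $C$ is a PPIP of finite
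rank, whereas $\CS(P)=2^P$ has infinite rank. Such cases are included in~(2), where
we impose the rank condition on $P$ only.
\end{ex}

\subsection{Proof of Theorem~\ref{thm:main} (1)}\label{sec:one}

\begin{lem}\label{lem:irr}
Let $r$ be a $\vee$-irreducible element of a modular semilattice of any rank.
\begin{itemize}
\item[\rm(a)] If $r\le t\vee r'$ with $r'<r$, then $r\le t$.
\item[\rm(b)] If $t\vee r=u\vee v$ with $u,v\ge t$, then $r\le u$ or $r\le v$.
\end{itemize}
\end{lem}
\begin{proof}
In each part all elements lie in one principal ideal, so the modular law applies.

(a) We have $r=r\wedge(t\vee r')=(r\wedge t)\vee r'$, and hence $r=r\wedge t$.

(b) We have $u=t\vee(u\wedge r)$ and $v=t\vee(v\wedge r)$. Thus $r\le t\vee r'$
for $r':=(u\wedge r)\vee(v\wedge r)$. If $r'=r$, the claim follows from
irreducibility. Otherwise (a) gives $r\le t\le u$.
\end{proof}

For the rest of this subsection, $L$ is a modular semilattice of finite rank.

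\begin{lem}\label{lem:line}
If $r\in\PP(L)$ is below $s\vee t$ but below neither $s$ nor $t$, then $C(p,q,r)$
holds for some $p,q\in\PP(L)$ with $p\le s$ and $q\le t$.
\end{lem}
\begin{proof}
Take a minimal pair $(p,q)\in I_s\times I_t$ with $r\le p\vee q$. Since $r$ is below
neither $p$ nor $q$, the elements $p,q$ are incomparable. In particular, neither
is $\min L$. By the modular law,
\[
r\le(p\vee q)\wedge(q\vee r)=\bigl(p\wedge(q\vee r)\bigr)\vee q,
\]
so minimality gives $p\le q\vee r$. Hence $p\vee q=q\vee r$, and symmetrically
$p\vee q=p\vee r$.

If $p=u\vee v$, then $q\vee r=(q\vee u)\vee(q\vee v)$. By Lemma~\ref{lem:irr}(b)
we have, say, $r\le q\vee u$, and $u=p$ by minimality. So $p$ is
$\vee$-irreducible. Moreover $p\not\le r$, since otherwise $r=p\vee r=p\vee q$
would equal $p$ or $q$. The same arguments apply to $q$.
\end{proof}

\begin{prop}
The map $\phi$ is an isomorphism $L\to\CS(\PP(L))$ with inverse
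$X\mapsto\bigvee X$.
\end{prop}
\begin{proof}
Each $\phi(l)$ is a consistent subspace with join $l$. So $\phi$ is an order
embedding, and only surjectivity remains. Let $X\in\CS(\PP(L))$. Every finite
$F\subseteq X$ has a join by (M2). If $\phi(s),\phi(t)\subseteq X$ and $s\vee t$
exists, then $\phi(s\vee t)\subseteq X$ by Lemma~\ref{lem:line}. Hence
$\phi(\bigvee F)\subseteq X$ by induction on $|F|$. Choose $F$ with $\bigvee F$
maximal. Then every element of $X$ is below $\bigvee F$, and $X=\phi(\bigvee F)$.
\end{proof}

\begin{prop}
$\PP(L)$ is a PPIP.
\end{prop}
\begin{proof}
Conditions (IC1), (IC2), (CT1), (CT2), and (CC1) are immediate from the
definitions. If $C(p,q,r)$ holds and $x$ is consistent with $p$ and $q$, then
$x\vee p\vee q$ exists and bounds $x$ and $r$. This proves (CC2). Regularity is
Lemma~\ref{lem:line} applied to $r'\le p\vee q$.

Let $a,b,c,p,q$ be as in the weak Triangle axiom, and put $m:=a\vee b\vee p$. Then
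$c,q\le m$. The join of $q$ with any two of $a,b,p$ is above $c$, and therefore
above the remaining one. So it equals $m$. This yields the following exchange
property for $a'\le a$, $b'\le b$, and $p'\le p$:
\begin{equation}\label{eq:exchange}
q\le a'\vee b'\vee p'\quad\Longrightarrow\quad
\begin{cases}
a'=a&\text{if } q\not\le b\vee p,\\
b'=b&\text{if } q\not\le a\vee p,\\
p'=p&\text{if } q\not\le a\vee b.
\end{cases}
\end{equation}
Indeed, $a\le q\vee b\vee p\le a'\vee b\vee p$. If $a'<a$, then
Lemma~\ref{lem:irr}(a) gives $a\le b\vee p$, and so $q\le m=b\vee p$. The other two
lines are proved in the same way.

Now take the first of the following cases that applies.
\begin{itemize}
\item[(i)] $q\le a\vee p$. Lemma~\ref{lem:line} gives (T4) unless (T5) holds.
\item[(ii)] $q\le a\vee b$. Here $q\not\le a$ as (i) fails, and $q\not\le b$ by
(CT1). Lemma~\ref{lem:line} gives $C(a',b',q)$ with $a'\le a$ and $b'\le b$. Then
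$b'=b$ by~\eqref{eq:exchange}, which is (T2).
\item[(iii)] $q\le b\vee p$. In the same way we get $C(b',p',q)$, with $b'=b$ and
$p'=p$ by~\eqref{eq:exchange}. This is (T3).
\item[(iv)] $q$ is below none of $a\vee p$, $a\vee b$, $b\vee p$.
\end{itemize}

We show that (iv) implies (T1). Lemma~\ref{lem:line}, applied to
$q\le(a\vee b)\vee p$, gives $C(x,p',q)$ with $x\le a\vee b$ and $p'\le p$. Since
$q\le x\vee p$, the element $x$ is below neither $a$ nor $b$. A second application
gives $C(a',b',x)$ with $a'\le a$ and $b'\le b$. Now $q\le a'\vee b'\vee p'$, so
\eqref{eq:exchange} yields $C(a,b,x)$ and $C(p,q,x)$.

Call the four triples of letters $acp$, $abx$, $bcq$, $pqx$ \emph{lines}. Each
letter is on exactly two lines, and any two lines share exactly one letter. The
joins of the lines are $a\vee p$, $a\vee b$, $b\vee q$, $p\vee q$, and none of them
is $m$. For the first two this is clear from (iv). For the last two it follows from
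(iv) and Lemma~\ref{lem:irr}(b) with $r=q$, because
\[
m=(b\vee a)\vee(b\vee p)=(p\vee a)\vee(p\vee b).
\]
Consequently,
\begin{equation}\label{eq:off}
\text{a letter that is not on a line $\ell$ is not below }\textstyle\bigvee\ell.
\end{equation}
Otherwise each of the two lines through that letter would have two, and hence all,
of its letters below $\bigvee\ell$. Three lines cover all six letters, so we would
get $\bigvee\ell=m$.

For distinct letters $y,z$, some line contains $z$ but not $y$, and thus
$y\not\le z$ by~\eqref{eq:off}. Among any three letters, two share a line, as there
are only four lines. If the three are collinear, then the third is below the join
of that line, and is on it by~\eqref{eq:off}. This proves (T1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (2)}\label{sec:two}

Let $P$ be a PPIP of finite rank. Subspaces are closed under intersection. So
$\CS(P)$ is a semilattice with meet $\cap$ and minimum $\emptyset$, and every
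$X\subseteq P$ lies in a smallest subspace $\gen{X}$.

\begin{lem}\label{lem:perp}
If $X$ is consistent, then so is $\gen{X}$.
\end{lem}
\begin{proof}
For $Y\subseteq P$, let $Y^\perp$ be the set of elements consistent with every
element of $Y$. It is a subspace by (IC2) and (CC2). From $X\subseteq X^\perp$ we
get $\gen{X}\subseteq X^\perp$, that is, $X\subseteq\gen{X}^\perp$. Hence
$\gen{X}\subseteq\gen{X}^\perp$.
\end{proof}

Thus members of $\CS(P)$ have a join exactly when their union is consistent. To
compute this join, define a commutative and monotone product of subsets of $P$ by
\[
A*B:=A\cup B\cup\{r\mid C(a,b,r)\text{ for some }a\in A,\ b\in B\}.
\]
The subspaces are precisely the ideals $S$ with $S*S=S$.

\begin{lem}\label{lem:assoc}
For each $U\in\CS(P)$, the ideals contained in $U$ form a semigroup under $*$.
\end{lem}
\begin{proof}
Let $A,B,D\subseteq U$ be ideals. Then $A*B\subseteq U$. Suppose that $r'\le r$ and
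$C(a,b,r)$, where $a\in A$ and $b\in B$. Either $r'$ is below $a$ or $b$, or
Regularity applies. In both cases $r'\in A*B$, so $A*B$ is an ideal.

We claim that $(A*D)*B\subseteq(A*B)*D$. The right side contains $A*B$, $B*D$, and
$A*D$. Let $q$ be an element of the left side outside these three sets. Then
$C(b,c,q)$ holds for some $b\in B$ and $c\in(A*D)\setminus(A\cup D)$, and so
$C(a,c,p)$ holds for some $a\in A$ and $p\in D$. These five elements lie in $U$, and
the weak Triangle axiom applies. Alternative (T2) would put $q$ in $A*B$, (T3) in
$B*D$, and (T4) or (T5) in $A*D$. Hence (T1) holds, which gives $x\in A*B$ and
$q\in(A*B)*D$.

Exchanging $B$ and $D$ turns the claim into an equality, valid for all ideals in
$U$. With commutativity, it gives $A*(B*D)=(B*D)*A=(B*A)*D=(A*B)*D$.
\end{proof}

\begin{prop}
$\CS(P)$ is a modular semilattice. Whenever $S,T\in\CS(P)$ have a join,
\begin{equation}\label{eq:join}
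S\vee T=S*T.
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:assoc} with $U=S\vee T$, the set $S*T$ is an ideal and
\[
(S*T)*(S*T)=(S*S)*(T*T)=S*T.
\]
So it is a subspace between $S\cup T$ and $S\vee T$, which proves~\eqref{eq:join}.

Property (M2) follows from Lemma~\ref{lem:perp}, since consistency is a condition
on pairs. For (M1), let $S,T,W$ be subspaces of a member of $\CS(P)$, with
$S\subseteq W$. If $r\in W$ and $C(s,t,r)$ holds with $s\in S$ and $t\in T$, then
$t\in W$. Therefore $(S*T)\cap W\subseteq S*(T\cap W)$, which is the nontrivial
half of the modular law.
\end{proof}

\begin{lem}\label{lem:principal}
The $\vee$-irreducible elements of $\CS(P)$ are the ideals $I_p$ with $p\in P$.
\end{lem}
\begin{proof}
The ideal $I_p$ is a consistent subspace by (IC1) and (CT2), and so is
$I_p\setminus\{p\}$ by (CT1). The latter contains every proper subspace of $I_p$.
Hence $I_p$ is $\vee$-irreducible.

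Conversely, let $X$ be $\vee$-irreducible. If $\CS(P)$ has finite rank, then $X$ is a
finite join of ideals $I_p$, and equals one of them.

In general, let the \emph{height} of $p$ be the largest length of a chain in $I_p$,
and let $X_k$ be the subspace generated by the elements of $X$ of height less than
$k$. Since $X_0=\emptyset$ and heights are bounded, there is $k$ with
$X_k\ne X=X_{k+1}$. Pick $p\in X\setminus X_k$. By Zorn's lemma, there is a subspace
$Y$ maximal subject to $X_k\subseteq Y\subseteq X\setminus\{p\}$. Let
$q\in X\setminus Y$ have height $k$. Then $p\in Y*I_q$ by maximality
and~\eqref{eq:join}. Since $I_q\setminus\{q\}\subseteq Y$ and $p\notin Y$, either
$p=q$ or $C(y,q,p)$ holds for some $y\in Y$. In both cases $q\in Y\vee I_p$. Hence
$X=X_{k+1}=Y\vee I_p$, and $Y\neq X$ forces $X=I_p$.
\end{proof}

\begin{prop}\label{prop:back}
The map $p\mapsto I_p$ is an isomorphism $P\to\PP(\CS(P))$.
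\end{prop}
\begin{proof}
It is an isomorphism of posets by Lemma~\ref{lem:principal}. The join
$I_p\vee I_q$ exists if and only if $I_p\cup I_q$ is consistent, which by (IC2) means
$p\not\smile q$.

If $C(p,q,r)$ holds, then $I_p,I_q,I_r$ are pairwise incomparable. Their pairwise
joins exist by (CC1), and all equal $\gen{\{p,q,r\}}$. So $C(I_p,I_q,I_r)$ holds.

Conversely, assume $C(I_p,I_q,I_r)$. Then $r\in(I_p*I_q)\setminus(I_p\cup I_q)$, so
$C(p',q',r)$ holds for some $p'\le p$ and $q'\le q$. It follows that
$I_p\subseteq I_q\vee I_r\subseteq I_q\vee I_{p'}$. Since $I_p\not\subseteq I_q$,
Lemma~\ref{lem:irr}(a) gives $p'=p$. Symmetrically $q'=q$, and $C(p,q,r)$ holds.
\end{proof}

Both parts of Theorem~\ref{thm:main} are now proved.

\section{Application}

Since the proof uses neither \cite{BC93} nor \cite{HPR94}, it also proves their
representation theorems in finite rank. Indeed, $\CS(P)$ is a lattice exactly when
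$\smile$ is empty. If $C$ is empty, then $*$ is union and all principal ideals of
$\CS(P)$ are distributive, that is, $\CS(P)$ is a median semilattice. Conversely, a
median semilattice has no collinear triple, because a $\vee$-irreducible element
below $p\vee q$ is then below $p$ or $q$.

The proof also shows that the five alternatives (T1)--(T5) can be replaced by one
identity.

\begin{thm}
Let $P$ be a finite poset with an inconsistency relation and a collinearity
relation satisfying {\rm(CC1)} and {\rm(CC2)}. Then $P$ is a PPIP if and only if the
ideals contained in each consistent subspace form a semigroup under $*$.
\end{thm}
\begin{proof}
Necessity is Lemma~\ref{lem:assoc}. Section~\ref{sec:two} uses the Regularity and
weak Triangle axioms only through that lemma. So the semigroup condition alone
implies that $\CS(P)$ is a finite modular semilattice and that
$P\cong\PP(\CS(P))$. The latter is a PPIP by Theorem~\ref{thm:main}~(1).
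\end{proof}

\begin{thebibliography}{9}

\bibitem{BVV93}
H.-J. Bandelt, M. van de Vel, and E. Verheul.
Modular interval spaces.
\emph{Mathematische Nachrichten}, 163:177--201, 1993.

\bibitem{BC93}
J.-P. Barth\'elemy and J. Constantin.
Median graphs, parallelism and posets.
\emph{Discrete Mathematics}, 111:49--63, 1993.

\bibitem{BC85}
D. J. Benson and J. H. Conway.
Diagrams for modular lattices.
\emph{Journal of Pure and Applied Algebra}, 37:111--116, 1985.

\bibitem{FH81}
U. Faigle and C. Herrmann.
Projective geometry on partially ordered sets.
\emph{Transactions of the American Mathematical Society}, 266:319--332, 1981.

\bibitem{HPR94}
C. Herrmann, D. Pickering, and M. Roddy.
A geometric description of modular lattices.
\emph{Algebra Universalis}, 31:365--396, 1994.

\bibitem{HN17}
H. Hirai and S. Nakashima.
A compact representation for modular semilattices and its applications.
arXiv:1705.05781, 2017.

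\bibitem{P43}
W. Prenowitz.
Projective geometries as multigroups.
\emph{American Journal of Mathematics}, 65:235--256, 1943.

\bibitem{SW13}
L. Santocanale and F. Wehrung.
Varieties of lattices with geometric descriptions.
arXiv:1102.2195, 2011.

\bibitem{U11}
J. Ueberberg.
\emph{Foundations of Incidence Geometry: Projective and Polar Spaces}.
Springer, 2011.

\end{thebibliography}

\end{document}
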